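\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\toP}{\overset{\Prob}{\longrightarrow}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\allowdisplaybreaks

\begin{document}

\title[Block Averages with arbitrary block sizes]{Block Averages with arbitrary block sizes:\\ a kinetic formula, the cutoff criterion\\ and all cutoff profiles}
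\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the process on the $n$-simplex in which, at every step, a uniformly chosen block of $X$ coordinates is replaced by its average. Caputo, Quattropani and Sau gave sufficient conditions on the law of $X$ for cutoff and for a Gaussian profile. We determine the total variation distance from equilibrium up to an error $O(n^{-1/16})$, uniformly in time, in the initial condition and in the law of $X$. The answer is given by a one-dimensional kinetic equation with a random source. From it we obtain necessary and sufficient conditions for cutoff, for a given sequence to be a cutoff window, and for the distance to concentrate. The possible cutoff profiles correspond exactly to the infinitely divisible laws without negative jumps. For deterministic blocks, we compute the profile at the critical sizes $X\asymp n^{1/r}$, $r=2,3,\dots$, which had been left open.
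\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take a probability vector on $n$ sites, and repeatedly replace two randomly chosen coordinates by their mean. Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} showed that a Dirac mass flattens out abruptly under this dynamics. Its total variation distance from the uniform vector has a cutoff at time $n\log n/(2\log 2)$, with a Gaussian profile. Caputo, Quattropani and Sau \cite{CQS} introduced the Block Average process, in which each step averages $X$ coordinates. Here $X\in\{2,\dots,n\}$ is random, and its law may depend on $n$. They proved that the mixing time always has the order of the entropic time
\begin{equation}\label{eq:tent}
\tent=\frac{n\log n}{\E[X\log X]}.
\end{equation}
They also gave a necessary condition for cutoff, a stronger sufficient condition, an upper bound on the window, and a Gaussian profile under a central limit hypothesis. For $X\equiv n^\delta$ they found a Poissonian profile, provided that $1/\delta$ is not an integer.

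Several questions remain. Exactly which laws of $X$ produce cutoff, and with what window? Which profiles occur when the central limit theorem fails? And how does the distance decay when there is no cutoff? The last question was open even for $X\equiv\sqrt n$, where the simulations in \cite[Remark 7.4]{CQS} suggest that neither of the known bounds is attained.

In this paper we answer these questions through one approximation theorem, which has no hypothesis on $X$ or on the initial condition (Theorem \ref{th:kinetic}). We view the mass as a collection of piles, as in \cite{CQS}, but follow only the few largest piles individually. The remaining mass is described by a nonlinear recursion for its empirical distribution, in which the large piles act as a source.

The recursion usually simplifies. Let $e^{-S_t}$ be the size of a typical pile, so that $S_t$ is a random walk. The expected distance at time $t$ is $\Prob(S_t<\log n)+o(1)$, unless $S_t$ falls within $O(1)$ of $\log n$ with non-vanishing probability (Theorem \ref{th:walk}). Apart from the degenerate situation in which one step suffices to mix, we deduce that cutoff holds if and only if
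\[
\E[X\log^2X]\ll \E[X\log X]\,\log n .
\]
We then characterize the windows and the profiles (Theorems \ref{th:cutoff}--\ref{th:profile}). At the critical deterministic sizes the random walk formula fails. There we solve the recursion asymptotically and obtain new explicit profiles (Theorem \ref{th:critical}).

We close with a discussion of related work. The pile dynamics, the law of a typical pile, and the sufficiency of the above cutoff condition are due to \cite{CQS}, building on \cite{CDSZ}. The pile method was extended in \cite{CQS25} to pairwise exchange models, again with Gaussian profiles. For averaging on graphs we refer to \cite{AL,MGW} and to Yao and Zhang \cite{YZ}, who give a sufficient criterion for cutoff based on size-biased sampling and prove a Gaussian profile on random regular graphs. Kinetic limits for pairwise interactions, in the sense of propagation of chaos, are well studied; see \cite{Cao} for repeated averages and \cite{CF} for generalized Kac systems. Our setting needs an estimate that is uniform over all block sizes and all times and that allows singular initial data. To prove it we use a Fourier distance of the type introduced in \cite{GTW}. Finally, Teyssier \cite{Tey} showed that every cutoff profile is realized by some sequence of Markov chains. Theorem \ref{th:profile} solves the corresponding problem within Block Averages.

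\section{Model and main results}\label{sec:results}

\subsection{Block Average process}
Let $V=\{1,\dots,n\}$. For a function $v$ on $V$ and $A\subset V$, put $v(A)=\sum_{x\in A}v(x)$. Let $\Psi_Av$ equal $v(A)/|A|$ on $A$ and $v$ elsewhere. Let $\bX=(X_t)_{t\ge1}$ be i.i.d.\ copies of $X$. Given $\bX$, let $A_1,A_2,\dots$ be independent uniform subsets of $V$ with $|A_t|=X_t$. Starting from a probability vector $\eta_0$, set $\eta_t=\Psi_{A_t}\eta_{t-1}$. The total variation distance between $\eta_t$ and the uniform vector is
\[
\dtv(t)=\cD(\eta_t),\qquad \text{where}\quad\cD(v)=\sum_{x\in V}\Big(\frac1n-v(x)\Big)_+ .
\]
It is non-increasing in $t$. For $\eta_0$ a Dirac mass at a site $x_0$, define
\[
\tmix(\eps)=\min\{t\ge0:\ \E[\dtv(t)]<\eps\}.
\]
\emph{Cutoff} means that $\tmix(\eps)\sim\tmix(1-\eps)$ as $n\to\infty$, for all $\eps\in(0,1)$.

We write $a\ll b$ if $a/b\to0$, $a\lesssim b$ if $a/b$ is bounded, and $a\asymp b$ if $a\lesssim b\lesssim a$. Convergence in law is denoted by $\Rightarrow$. The letter $C$ stands for an absolute constant that may change from line to line. Let $Y$ be the size-biased version of $X$, and put
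\begin{gather*}
L=\log n,\qquad p_t=\frac{X_t}{n},\qquad \bar p=\frac{\E[X]}n,\qquad \mu=\E[\log Y],\qquad \sigma^2=\var(\log Y),\\
\gamma=\frac{\E[X\log^2X]}{\E[X\log X]\,\log n}=\frac{\mu^2+\sigma^2}{\mu L}\in(0,1].
\end{gather*}
Note that $\bar p\,\tent=L/\mu\ge1$.

\subsection{The distance for arbitrary block sizes}\label{sec:general}
We use a version of the pile dynamics of \cite{CQS} in which piles have no position. We call it the \emph{independent fragmentation}. At time $0$ there is one pile of size $\eta_0(x)$ for each $x$ with $\eta_0(x)>0$. Given $\bX$, at step $t$ each pile independently splits, with probability $p_t$, into $X_t$ piles of equal size.

Fix a real number $K\ge2$. A pile is \emph{heavy} if its size exceeds $1/K$, and \emph{light} otherwise. Let $\cG_K$ be the $\sigma$-field generated by $\bX$ and by the splitting times of the heavy piles. Let $m_t$ be the total mass of the heavy piles that split into light piles at step $t$. Let $v_0=\eta_0\IND\{\eta_0\le1/K\}$ be the light part of the initial condition. Define $\cG_K$-measurable probability measures on $[0,\infty)$ by $\nu_0=\frac1n\sum_x\delta_{nv_0(x)}$ and the \emph{kinetic equation}
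\begin{equation}\label{eq:kinetic}
\nu_t=(1-p_t)\,\nu_{t-1}+p_t\,\mathrm{Law}\Big(\frac{H_1+\dots+H_{X_t}+n\,m_t}{X_t}\Big).
\end{equation}
Here the $H_i$ are i.i.d.\ with law $\nu_{t-1}$, while $X_t$ and $m_t$ are held fixed. Finally, set
\[
D_t=\int(1-h)_+\,\nu_t(\dd h).
\]

\begin{theorem}[Kinetic formula]\label{th:kinetic}
For every $n$, every law of $X$, every $\eta_0$ and every $2\le K\le n^{1/4}$, the Block Average process and the independent fragmentation can be coupled, with the same $\bX$, so that
\[
\E\Big[\sup_{t\ge0}|\dtv(t)-D_t|\Big]\le CK^{-1/4}.
\]
\end{theorem}

The choice $K=n^{1/4}$ gives the error $O(n^{-1/16})$. Bounded $K$ is also informative. Fewer than $2K$ heavy piles ever exist, so to any fixed accuracy the whole trajectory of $\dtv$ is determined by the block sizes and a bounded number of splitting times.

Now tag one of the initial piles, chosen with probability equal to its size. Whenever the tagged pile splits, pass the tag to a uniformly chosen child. Let $e^{-S_t}$ be the size of the tagged pile at time $t$. As in \cite[Section 3.2]{CQS}, $S_t=S_0+\xi_1+\dots+\xi_t$ is a random walk, and its steps have the law
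\[
\Prob(\xi=0)=1-\bar p,\qquad \Prob(\xi=\log k)=\frac kn\,\Prob(X=k),\quad 2\le k\le n.
\]

\begin{theorem}[Random walk formula]\label{th:walk}
For every $n$, every law of $X$, every $\eta_0$, all $t\ge0$ and all $0\le a\le\frac38L$,
\[
\Prob(S_t<L-a)-Ce^{-a/6}\le\E[\dtv(t)]\le\Prob(S_t<L+a)+Ce^{-a/6}.
\]
\end{theorem}

We do not claim that the exponents in these two theorems are optimal.

In the remaining statements $\eta_0$ is a Dirac mass, so $S_0=0$. The next result starts from the entropic product condition $\mu\ll\log n$ of \cite{CQS}. It applies whether or not there is cutoff.

\begin{theorem}[Concentration]\label{th:conc}\
\begin{enumerate}
\item[(i)] If $\mu\ll\log n$, then $\sup_t\E\big|\dtv(t)-\Prob(S_t<L\mid\bX)\big|\to0$.
\item[(ii)] Suppose that
\begin{equation}\label{eq:conc-cond}
\mu\ll\log n\qquad\text{and}\qquad\tent\,\E[X^2]\ll n^2,
\end{equation}
as is the case whenever $\gamma\to0$. Then
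\[
\sup_{t\ge0}\big|\dtv(t)-\Prob(S_t<L)\big|\toP0 .
\]
\item[(iii)] Conversely, if $\limsup\bar p<1$ and $\sup_t\var(\dtv(t))\to0$, then \eqref{eq:conc-cond} holds.
\end{enumerate}
\end{theorem}

\subsection{Cutoff phenomenon}

\begin{theorem}[Cutoff]\label{th:cutoff}
Cutoff holds if and only if $(1-\bar p)\,\gamma\to0$. In that case $\tmix(\eps)\sim\tent$ for all $\eps\in(0,1)$.
\end{theorem}

The factor $1-\bar p$ only accounts for the degenerate case $\bar p\to1$, in which $\tmix(\eps)=1$ for large $n$. The condition $\gamma\to0$ says that $\mu\ll\log n$ and $\sigma^2\ll\mu\log n$. It is sufficient by \cite[Theorem 2.7]{CQS}, and the new assertion is its necessity. The next two results therefore cover the whole non-degenerate cutoff regime. In both, $w=w_n$ is a positive sequence, and
\begin{equation}\label{eq:setting}
\gamma\to0,\qquad w\ll\tent,\qquad b:=\frac{w\log n}{\tent}.
\end{equation}

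\begin{theorem}[Cutoff window]\label{th:window}
Assume \eqref{eq:setting}. Then $\tmix(\eps)-\tmix(1-\eps)\lesssim w$ for every $\eps\in(0,\frac12)$ if and only if
\begin{equation}\label{eq:W}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \frac{\log n}{\mu}\,\E\Big[1\wedge\Big(\frac{\log Y}{Rb}\Big)^2\Big]=0 .
\end{equation}
\end{theorem}

Let $t_n\ge0$ be integers and let $\Xi$ be a real random variable. We say that the process has \emph{profile $\Xi$ along $(t_n,w)$} if
\[
\dtv(\lfloor t_n+\beta w\rfloor)\toP\Prob(\Xi<-\beta)\qquad\text{for all $\beta\in\R$ with }\Prob(\Xi=-\beta)=0 .
\]

\begin{theorem}[Cutoff profile]\label{th:profile}
Assume \eqref{eq:setting}.
\begin{enumerate}
\item[(i)] The process has profile $\Xi$ along $(t_n,w)$ if and only if $(S_{t_n}-L)/b\Rightarrow\Xi$.
\item[(ii)] Every profile $\Xi$ is infinitely divisible, with L\'evy measure carried by $(0,\infty)$. Conversely, every such law is the profile for some block size distributions and some $(t_n,w)$ satisfying \eqref{eq:setting}.
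\item[(iii)] The process has a standard Gaussian profile along $(t_n,w)$ for some $t_n$ if and only if, for all $\eps>0$,
\[
\frac{\log n}\mu\,\Prob(\log Y>\eps b)\to0\qquad\text{and}\qquad\frac{\log n}{\mu b^2}\,\E\big[\log^2Y\,\IND\{\log Y\le b\}\big]\to1 .
\]
\end{enumerate}
\end{theorem}

The Gaussian profile of \cite[Theorem 2.10]{CQS} corresponds to $t_n=\lfloor\tent\rfloor$ and $b=\sqrt\gamma\,\log n$. By (ii), stable profiles and discontinuous Poisson staircases occur as well.

\subsection{Deterministic block sizes}
Let $q_j(u)=e^{-u}u^j/j!$, and let $\tau_{\rm start}=\min\{t\ge1:x_0\in A_t\}$ be the time of the first update of the initial site.

\begin{theorem}[Critical sizes]\label{th:critical}
Fix an integer $r\ge2$. Let $X\equiv k$, where $k^{r-1}\ll n\ll k^{r+1}$ and $k^r/n\to c\in[0,\infty]$. Then $\dtv(\tau_{\rm start}+\lfloor\beta n/k\rfloor)\toP F_{r,c}(\beta)$ for every $\beta\ge0$, where
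\[
F_{r,c}(\beta)=e^{-\beta}+\int_0^\beta e^{u-\beta}\,\E\bigg[\bigg(\sum_{j=0}^{r-2}q_j(u)-\frac{\Poi(c\,q_{r-2}(u))}{c}\bigg)_+\bigg]\dd u .
\]
Here $\Poi(cq)/c$ is read as $0$ if $c=0$, and as $q$ if $c=\infty$.
\end{theorem}

Since $\int_0^\beta e^{u-\beta}q_j(u)\,\dd u=q_{j+1}(\beta)$, we have $F_{r,0}=\sum_{j\le r-1}q_j$ and $F_{r,\infty}=\sum_{j\le r-2}q_j$. These are the Poissonian profiles of \cite[Theorem 2.13]{CQS}. For $0<c<\infty$ and $\beta>0$, the profile lies strictly between them. For example, $k\sim\sqrt n$ gives
\[
F_{2,1}(\beta)=e^{-\beta}\Big(1+\int_0^\beta\exp(-e^{-u})\,\dd u\Big).
\]
Every sequence $k(n)$ has a subsequence along which $k=n^{o(1)}$, or $k\asymp n$, or Theorem \ref{th:critical} applies. The first two cases are treated in \cite[Corollary 2.12 and Section 7.1]{CQS}, so this completes the description for deterministic sizes.

\subsection{Outline of the paper}
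Section \ref{sec:kinetic} proves Theorem \ref{th:kinetic}. Section \ref{sec:walk} compares the kinetic equation with the walk $S_t$ and proves Theorems \ref{th:walk} and \ref{th:conc}. The cutoff criterion is proved in Section \ref{sec:cutoff}, and the results on windows and profiles in Section \ref{sec:profile}. Section \ref{sec:det} treats deterministic sizes, and Section \ref{sec:examples} gives two examples with heavy-tailed sizes. Two elementary lemmas are proved in the appendix.

\section{Heavy piles and the kinetic equation}\label{sec:kinetic}

Throughout this section we condition on $\bX$ and write $k_t$ for the value of $X_t$. We first analyze Block Averages fed by a deterministic source. We then show that the heavy piles act as such a source.

For $f:V\to\mathbb C$, put $\bar f=f(V)/n$ and $Q(f)=\sum_x|f(x)-\bar f|^2$. The following two lemmas are proved in Appendix \ref{app}.

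\begin{lemma}\label{lem:sampling}
Let $A$ be a uniform subset of $V$ of size $k\ge2$, and let $p=k/n$.
\begin{enumerate}
\item[(a)] $\E|f(A)-k\bar f|^2\le p\,Q(f)$.
\item[(b)] $\E[Q(\Psi_Af)]\le(1-p/2)\,Q(f)$.
\item[(c)] If $|f|\le1$, then $\big|\E\prod_{x\in A}f(x)-\bar f^{\,k}\big|\le\frac12p^2Q(f)$.
\item[(d)] Let $B\subset V$ have size $N\le n/2$, and let $J$ contain each point of $B$ independently with probability $p$. The laws of $A\cap B$ and $J$ are at total variation distance at most $2N^2p/n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:monotone}
Let $f,g:\{0,1,\dots\}\to[0,1]$ be non-increasing, with $f$ deterministic and $g$ random. If $\E|f(t)-g(t)|^2\le\delta^2$ for all $t$, then $\E\sup_t|f(t)-g(t)|\le3\delta^{2/3}$.
\end{lemma}

\subsection{Block Averages with a source}
In this subsection $v_0:V\to[0,\infty)$ and $m_1,m_2,\ldots\ge0$ are deterministic. Let $\tilde A_t$ be independent uniform subsets of sizes $k_t$, and define
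\begin{equation}\label{eq:source}
v_t=\Psi_{\tilde A_t}v_{t-1}+\frac{m_t}{k_t}\,\IND_{\tilde A_t},\qquad \kappa=\sum_{x\in V}v_0(x)^2+\sum_{t\ge1}\frac{m_t^2}{k_t}.
\end{equation}
Let $\nu_t$ solve \eqref{eq:kinetic} with these data. We compare the characteristic functions
\[
\hat\phi_t(u)=\frac1n\sum_{x\in V}e^{iunv_t(x)},\qquad\phi_t(u)=\int e^{iuh}\,\nu_t(\dd h).
\]

\begin{lemma}\label{lem:fourier}
For all $t\ge0$ and $u\in\R$, we have $\E|\hat\phi_t(u)-\phi_t(u)|^2\le12\kappa u^2$.
\end{lemma}

\begin{proof}
Fix $t\ge1$ and abbreviate $k=k_t$, $p=p_t$, $m=m_t$, $A=\tilde A_t$ and $v=v_{t-1}$. Expanding the square gives
\[
Q(v_t)=Q(\Psi_Av)+2m\Big(\frac{v(A)}k-\bar v\Big)+m^2\Big(\frac1k-\frac1n\Big).
\]
The middle term has mean zero. By Lemma \ref{lem:sampling}(b), $\E Q(v_t)\le(1-p/2)\,\E Q(v_{t-1})+m^2/k$. Summing over $t$, we get
\begin{equation}\label{eq:dissipation}
\sum_{t\ge1}p_t\,\E Q(v_{t-1})\le2\kappa .
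\end{equation}

The two characteristic functions evolve according to
\begin{align}
\hat\phi_t(u)&=\hat\phi_{t-1}(u)-\frac1n\sum_{x\in A}e^{iunv(x)}+p\,e^{iu(v(A)+m)/p},\label{eq:hatphi}\\
\phi_t(u)&=(1-p)\,\phi_{t-1}(u)+p\,e^{ium/p}\,\phi_{t-1}(u/k)^k .\notag
\end{align}
Condition on $v$. We have $Q(e^{iunv}/n)\le u^2Q(v)$, and the last term of \eqref{eq:hatphi} is a $|u|$-Lipschitz function of $v(A)$. By Lemma \ref{lem:sampling}(a), each of the two random terms in \eqref{eq:hatphi} has variance at most $u^2pQ(v)$. Hence
\begin{equation}\label{eq:condvar}
\var(\hat\phi_t(u)\mid v)\le4u^2p\,Q(v).
\end{equation}

For the conditional mean, apply Lemma \ref{lem:sampling}(c) to $f=e^{iuv/p}$. This function has $\bar f=\hat\phi_{t-1}(u/k)$ and $p^2Q(f)\le u^2Q(v)$. Writing $\Delta_t=\hat\phi_t-\phi_t$, we obtain $\E[\Delta_t(u)\mid v]=Z+z$, where $|z|\le\frac12u^2pQ(v)$ and
\[
Z=(1-p)\,\Delta_{t-1}(u)+p\,e^{ium/p}\big(\hat\phi_{t-1}(u/k)^k-\phi_{t-1}(u/k)^k\big).
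\]
Both $Z$ and $Z+z$ have modulus at most $2$, so $|Z+z|^2\le|Z|^2+4|z|$. The $k$-th power is $k$-Lipschitz on the unit disc. Convexity and \eqref{eq:condvar} therefore give
\[
\E\big[|\Delta_t(u)|^2\mid v\big]\le(1-p)\,|\Delta_{t-1}(u)|^2+p\,k^2|\Delta_{t-1}(u/k)|^2+6u^2p\,Q(v).
\]
Thus $e_t=\sup_{u\ne0}u^{-2}\,\E|\Delta_t(u)|^2$ satisfies $e_t\le e_{t-1}+6p_t\E Q(v_{t-1})$. Since $e_0=0$, the claim follows from \eqref{eq:dissipation}.
\end{proof}

\begin{corollary}\label{cor:source}
If $K\ge2$ and $\kappa\le1/K$, then $\E\sup_t|\cD(v_t)-D_t|\le CK^{-1/4}$.
\end{corollary}

\begin{proof}
Fej\'er's identity reads $(1-|h|)_+=\int_\R e^{iuh}\,\frac{1-\cos u}{\pi u^2}\,\dd u$. By Minkowski's inequality and Lemma \ref{lem:fourier},
\[
\big(\E|\cD(v_t)-D_t|^2\big)^{1/2}\le\int_\R\frac{1-\cos u}{\pi u^2}\,\min\Big\{2,\sqrt{\tfrac{12}K}\,|u|\Big\}\,\dd u\le\frac{C\log K}{\sqrt K}.
\]
The function $h\mapsto(1-h)_+$ is convex and non-increasing, so both $\cD(v_t)$ and $D_t$ are non-increasing in $t$. Now apply Lemma \ref{lem:monotone}.
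\end{proof}

\subsection{Decoupling the heavy piles}
We return to the independent fragmentation, with $2\le K\le n^{1/4}$. The number $N_t$ of heavy piles at time $t$ is less than $K$. All the heavy piles that ever exist form a genealogical forest. Its leaves carry disjoint portions of mass, so there are fewer than $K$ of them, and every other vertex has at least two children. The forest thus has fewer than $2K$ vertices. Counting splittings, we get
\begin{equation}\label{eq:budget}
\sum_{t\ge1}p_t\,\E[N_{t-1}]\le2K .
\end{equation}
Let $\cE\in\cG_K$ be the event that no step with $k_t<K$ splits more than one heavy pile. By \eqref{eq:budget},
\begin{equation}\label{eq:E}
\Prob(\cE^c)\le\sum_{t:\,k_t<K}p_t^2\,\E[N_{t-1}^2]\le\frac{2K^3}n .
\end{equation}

\begin{lemma}\label{lem:coupling}
One can couple $(\eta_t)$, the independent fragmentation, and independent uniform subsets $\tilde A_t$ of sizes $k_t$, so that $(\tilde A_t)$ is independent of $\cG_K$ and
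\[
\E\Big[\sup_t|\dtv(t)-\cD(v_t)|\Big]\le\frac{CK^3}n .
\]
Here $v_t$ is given by \eqref{eq:source}, with $v_0$ and $m_t$ as in Section \ref{sec:general}.
\end{lemma}

\begin{proof}
We proceed step by step until a \emph{failure}, defined below. After the first failure, all blocks and splittings are sampled independently. The splittings of light piles are always sampled independently of the rest. Before failure we keep track of three objects:
\begin{itemize}
\item a placement of the heavy piles at distinct sites, giving a vector $\alpha_t$ with support $B_t$;
\item a vector $\rho_t\ge0$ of total mass at most $1$ that vanishes on $B_t$;
\item a permutation $\omega_t$ of $V$.
\end{itemize}
Initially $\alpha_0=\eta_0-v_0$, $\rho_0=v_0$, and $\omega_0$ is the identity.

\smallskip\noindent\emph{Sampling step $t$.}
Write $k=k_t$, $p=p_t$, $B=B_{t-1}$ and $N=|B|$. Let $J\subset B$ be the set of sites whose heavy piles split. Let $J^*$ be distributed as the intersection of $B$ with a uniform $k$-set, and couple it optimally with $J$. Independently, take a copy $J'$ of $J^*$ and a uniform ordering $z_1,z_2,\dots$ of $V\setminus B$. Put
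\[
A_t=J^*\cup\{z_1,\dots,z_{k-|J^*|}\},\qquad A_t'=J'\cup\{z_1,\dots,z_{k-|J'|}\},\qquad\tilde A_t=\omega_{t-1}(A_t').
\]
Given the past, $A_t$ and $\tilde A_t$ are uniform $k$-sets, and $\tilde A_t$ is independent of $J$. Hence all processes have the correct laws, and $(\tilde A_t)$ is independent of $\cG_K$. The step is a failure if $J\neq J^*$, or if $k<K$ and $|J|\ge2$.

\smallskip\noindent\emph{Updating.}
Suppose there is no failure, so that $A_t\cap B=J$. Write $T_Af=\Psi_Af+m_t\IND_A/k$. There are two cases.
\begin{itemize}
\item If no heavy pile is born, remove the heavy piles at $J$. Set $\rho_t=T_{A_t}\rho_{t-1}$ and $\ell_t=0$.
\item If heavy piles are born, then $k<K$, so $|J|=1$ and $m_t=0$. Replace the parent by its $k$ children, one at each site of $A_t$. Set $\rho_t=\rho_{t-1}\IND_{V\setminus A_t}$ and $\ell_t=\rho_{t-1}(A_t)$.
\end{itemize}
In both cases $\rho_t$ vanishes on $B_t$, and
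\begin{equation}\label{eq:update}
\Psi_{A_t}(\alpha_{t-1}+\rho_{t-1})=\alpha_t+T_{A_t}\rho_{t-1},\qquad\|T_{A_t}\rho_{t-1}-\rho_t\|_1=\ell_t .
\end{equation}
Also $\rho_t\le T_{A_t}\rho_{t-1}$, so the total mass of $\alpha_t+\rho_t$ does not increase. Let $\iota$ be an involution that exchanges $A_t\setminus A_t'$ with $A_t'\setminus A_t$ and fixes all other sites. Set $\omega_t=\omega_{t-1}\circ\iota$.

\smallskip\noindent\emph{The error.}
Averaging is a contraction in $\ell^1$, so \eqref{eq:update} gives $\|\eta_t-\alpha_t-\rho_t\|_1\le\sum_{s\le t}\ell_s$. Since $\omega_t(A_t)=\tilde A_t$, we have $v_t\circ\omega_t=T_{A_t}(v_{t-1}\circ\omega_{t-1}\circ\iota)$. Moreover, $\|\rho_{t-1}-\rho_{t-1}\circ\iota\|_1\le2\rho_{t-1}(A_t\triangle A_t')$. Hence
\[
\|\rho_t-v_t\circ\omega_t\|_1\le\|\rho_{t-1}-v_{t-1}\circ\omega_{t-1}\|_1+\ell_t+2\rho_{t-1}(A_t\triangle A_t').
\]
The functional $\cD$ is permutation invariant and $1$-Lipschitz in $\ell^1$. It also satisfies $|\cD(\alpha_t+\rho_t)-\cD(\rho_t)|\le K/n$. So, if no failure ever occurs,
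\[
\sup_t|\dtv(t)-\cD(v_t)|\le\frac Kn+2\sum_{t\ge1}\big(\ell_t+\rho_{t-1}(A_t\triangle A'_t)\big).
\]

Condition on a past without failure, and set $\ell_t=0$ if step $t$ fails. Each $\rho_{t-1}(z_i)$ has mean at most $1/(n-N)\le2/n$. The loss $\ell_t$ vanishes unless $J^*\ne\emptyset$ and $k<K$, so its mean is at most $2KNp/n$. The set $A_t\triangle A_t'$ contains at most $|J^*|+|J'|$ of the points $z_i$, with indices determined by $J^*$ and $J'$. So $\rho_{t-1}(A_t\triangle A_t')$ has mean at most $4Np/n$. Finally, $\Prob(J\ne J^*)\le2KNp/n$ by Lemma \ref{lem:sampling}(d). By \eqref{eq:budget}, these three bounds have total expectation at most $CK^2/n$. Failures of the second kind are covered by \eqref{eq:E}.
\end{proof}

\subsection{Proof of Theorem \ref{th:kinetic}}
On $\cE$ we have $m_t/k_t\le1/K$ for all $t$. This is clear if $k_t\ge K$, and otherwise $m_t/k_t$ is either zero or the size of a light pile. Also $v_0\le1/K$ and $v_0(V)+\sum_tm_t\le1$. Hence $\kappa\le1/K$ on $\cE$. Use the coupling of Lemma \ref{lem:coupling} and apply Corollary \ref{cor:source} conditionally on $\cG_K$. Together with \eqref{eq:E}, this bounds the error by $CK^{-1/4}+CK^3/n$. Since $K^3/n\le1/K$, the theorem follows.\qed

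\section{Reduction to the size of a typical pile}\label{sec:walk}

\subsection{General upper and lower bounds}
The lower bound in the next lemma adapts the argument of \cite[Section 3.5]{CQS}. For the upper bound we spread the mass of the large piles uniformly and estimate the variance of the result. This avoids the additional smoothing time used in \cite[Section 3.4]{CQS}.

\begin{lemma}\label{lem:sandwich}
For all $\eta_0$, $2\le K\le n$, $t\ge0$ and $a\ge0$, almost surely
\[
\Prob(S_t<L-a\mid\cG_K)-e^{-a}\le D_t\le\Prob(S_t<L+a\mid\cG_K)+\sqrt{Ke^{-a}} .
\]
\end{lemma}

\begin{proof}
We work conditionally on $\cG_K$. Let $M_t=v_0(V)+\sum_{s\le t}m_s\le1$ be the total mass of light piles at time $t$. For $\theta>0$, let $r_t(\theta)$ be the conditional expectation of the mass of light piles of size greater than $\theta$. Each pile is tagged with probability equal to its size, so
\begin{equation}\label{eq:tag}
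\Prob(e^{-S_t}>\theta\mid\cG_K)\le1-M_t+r_t(\theta),\qquad\text{with equality if }\theta\le1/K .
\end{equation}
At step $t$, write $k=X_t$, $p=p_t$ and $m_t=m^++m^-$. Here $m^+$ is the part of $m_t$ that ends up in piles of size greater than $\theta$. Given $\cG_K$, each light pile still splits with probability $p$. Therefore
\begin{equation}\label{eq:r}
r_t(\theta)=(1-p)\,r_{t-1}(\theta)+p\,r_{t-1}(k\theta)+m^+ .
\end{equation}

For each pair $(t,\theta)$ we define the law of a triple $(H,R,G)$, with expectation $\mathsf E$. For $t=0$, take $H\sim\nu_0$, $R=H\IND\{H>n\theta\}$ and $G=H-R+\mathsf ER$. For $t\ge1$:
\begin{itemize}
\item with probability $1-p$, take one sample from the law at $(t-1,\theta)$;
\item with probability $p$, take the average of $k$ independent samples from the law at $(t-1,k\theta)$, and add $p^{-1}(m_t,m^+,m^-)$.
\end{itemize}
In both cases, finish by adding $m^+$ to the third coordinate. We claim that, for all $(t,\theta)$,
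\begin{enumerate}
\item $H\sim\nu_t$, $\ R\le H\le R+G$, and $R\in\{0\}\cup(n\theta,\infty)$;
\item $\mathsf EH=\mathsf EG=M_t$ and $\mathsf ER=r_t(\theta)$;
\item the variance $V_t(\theta)$ of $G$ is at most $Kn\theta M_t$.
\end{enumerate}

These hold for $t=0$, and we argue by induction. For (1), note that piles are born in groups of $k$ of equal size. So $m^+>0$ implies $m^+>k\theta$, that is, $m^+/p>n\theta$. Claim (2) follows from the definition and \eqref{eq:r}. By (2), the conditional means of $G$ in the two cases differ by $m^-/p$. Hence
\[
V_t(\theta)=(1-p)V_{t-1}(\theta)+\frac pk\,V_{t-1}(k\theta)+\frac{1-p}p\,(m^-)^2\le Kn\theta M_{t-1}+\frac{(m^-)^2}p .
\]
If $m^->0$, some heavy pile has children of size at most $\theta$. Then $1/(Kk)<\theta$, that is, $1/p<Kn\theta$. Since $(m^-)^2\le m_t$, claim (3) follows.

Now $D_t=1-M_t+\mathsf E(H-1)_+$. For $\theta=e^a/n$, claim (1) gives $(H-1)_+\ge(1-e^{-a})R$. For $\theta=e^{-a}/n\le1/K$, it gives $(H-1)_+\le R+|G-M_t|$. Taking expectations and using (2), (3) and \eqref{eq:tag} proves both bounds.
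\end{proof}

\begin{proof}[Proof of Theorem \ref{th:walk}]
Take $K=e^{2a/3}\le n^{1/4}$. If $K<2$, the claim is trivial for a suitable $C$. Otherwise combine Theorem \ref{th:kinetic} with Lemma \ref{lem:sandwich}, noting that $K^{-1/4}=\sqrt{Ke^{-a}}=e^{-a/6}$.
\end{proof}

\subsection{Estimates on the random walk}
From now on $\eta_0$ is a Dirac mass, unless stated otherwise. We have $\tent\E[\xi]=L$ and $\tent\E[\xi^2]=\gamma L^2$. Thus
\begin{equation}\label{eq:moments}
\E[S_t/L]=t/\tent,\qquad\var(S_t/L)\le\gamma\,t/\tent .
\end{equation}
Apply Theorem \ref{th:walk} with $a=L/4$. Markov's and Chebyshev's inequalities give, for large $n$ and any law of $X$,
\begin{equation}\label{eq:crude}
\E\big[\dtv(\lfloor\tent/4\rfloor)\big]\ge\tfrac35,\qquad\E\big[\dtv(\lceil8\tent\rceil)\big]\le\tfrac14 .
\end{equation}
Let $\tau=\min\{t:S_t\ge L\}$, so that $\{S_t<L\}=\{\tau>t\}$.

\begin{lemma}\label{lem:anti}
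If $\mu\ll L$, then $\bar p\to0$ and, for every fixed $a>0$,
\[
\sup_t\Prob(|S_t-L|\le a)\to0,\qquad\sup_t\Prob(t<\tau\le t+a/\bar p)\to0 .
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $\mu\ge\log\E[X]$, so $\bar p\to0$. Write $S_t=\sum_{i\le T_t}\log Y_i$. Here $T_t\sim\Bin(t,\bar p)$ counts the nonzero steps, and the $Y_i$ are i.i.d.\ copies of $Y$, independent of $(T_t)$. Let $I=\min\{j:\sum_{i\le j}\log Y_i\ge L\}$. Since $\Prob(I\le j)\le j\mu/L$, we have $I\to\infty$ in probability.

For $\bar p\le\frac12$ and $j\ge1$ we have $\sup_t\Prob(T_t=j)\le Cj^{-1/2}$. Indeed, if $t\bar p\ge j/2$, use the standard bound $C\var(T_t)^{-1/2}$ on binomial probabilities. Otherwise use Chebyshev's inequality. By independence,
\begin{equation}\label{eq:TI}
\sup_t\Prob(|T_t-I|\le j)\to0\qquad\text{for every fixed }j.
\end{equation}
Since $\log Y_i\ge\log2$, the event $|S_t-L|\le a$ implies $|T_t-I|\le1+a/\log2$. This proves the first limit. For the second, put $s=\lfloor a/\bar p\rfloor$. If $t<\tau\le t+s$, then $T_t<I\le T_{t+s}$. As $\Prob(T_{t+s}-T_t>j)\le a/j$, the claim follows from \eqref{eq:TI} by letting $j\to\infty$.
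\end{proof}

\subsection{Proof of Theorem \ref{th:conc}}
\emph{Part (i).} Fix $K\ge2$. Theorem \ref{th:kinetic}, together with Lemmas \ref{lem:sandwich} and \ref{lem:anti} for $a=2\log K$, gives
\begin{equation}\label{eq:GK}
\limsup_{n\to\infty}\sup_t\E\big|\dtv(t)-\Prob(S_t<L\mid\cG_K)\big|\le CK^{-1/4}.
\end{equation}
It remains to replace $\cG_K$ by $\bX$. Fix $R>0$, and put $s=\lfloor R/\bar p\rfloor$, $S_t'=S_t-S_{s\wedge t}$ and $E=\{S_s\ge\log K\}$. On $E$ the tagged pile is light at time $s$, so its later splittings are not recorded in $\cG_K$. Hence
\[
\Prob(\{S_t'<L\}\cap E\mid\cG_K)=\Prob(S_t'<L\mid\bX)\,\Prob(E\mid\cG_K).
\]
It follows that
\[
\E\big|\Prob(S_t<L\mid\cG_K)-\Prob(S_t<L\mid\bX)\big|\le\Prob(E^c)+2\,\Prob(S_t'<L\le S_t).
\]
Since $S_t'\le S_t$ and $S_t'$ has the law of $S_{(t-s)_+}$, the last probability equals $\Prob((t-s)_+<\tau\le t)$. By Lemma \ref{lem:anti}, it tends to zero uniformly in $t$. Also $\Prob(E^c)\le K\,\E[e^{-S_s}]\le K(1-\bar p/2)^s\to Ke^{-R/2}$. Combine this with \eqref{eq:GK}, and let $R\to\infty$ and then $K\to\infty$.

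\smallskip\noindent\emph{Part (ii).}
For large $n$ we have $x/\log^2x\le n/L^2$ on $[2,n]$, which gives $\tent\E[X^2]/n^2\le\gamma$. Also $\mu/L\le\gamma$. So $\gamma\to0$ implies \eqref{eq:conc-cond}, as already shown in \cite[Lemma 6.1]{CQS}.

Assume \eqref{eq:conc-cond} and let $f=\Prob(S_t<L\mid\bX)$. Following \cite[Section 6]{CQS}, we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: $\var(f)\le\sum_{s\le t}\E(f-f_s)^2$ whenever $f_s$ is a function of $(X_j)_{j\ne s}$. Take $f_s=\Prob(S_t-\xi_s<L\mid\bX)$. Then $|f-f_s|\le p_s$, so $\var(f)\le t\,\E[X^2]/n^2$. For fixed $R>1$, this vanishes uniformly in $t\le R\tent$. For $t>R\tent$, \eqref{eq:moments} gives $\var(f)\le\Prob(S_t<L)\le R/(R-1)^2$. Hence $\sup_t\var(f)\to0$. The claim follows from (i) and Lemma \ref{lem:monotone}.

\smallskip\noindent\emph{Part (iii).}
Suppose first that $L/\mu=\bar p\,\tent$ is bounded along a subsequence, and let $t=\lceil8\tent\rceil$. The site $x_0$ is not updated by time $t$ with probability $(1-\bar p)^t$, which is bounded away from zero. On that event $\dtv(t)=1-1/n$. By \eqref{eq:crude}, the variance of $\dtv(t)$ does not vanish. Hence $\mu\ll L$, and in particular $\tent\to\infty$.

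Suppose next that $\tent\E[p_1^2]\ge c$ along a subsequence, with $c\in(0,1)$, and put $\delta=c/4$. For large $n$ we have $x/\log x\le2\delta n/L$ on $[2,\delta n]$. Thus $\tent\E[p_1^2\IND\{p_1\le\delta\}]\le2\delta$, and so $\tent\Prob(p_1>\delta)\ge c/2$. Fix $j$ with $\Prob(\Bin(j,\delta)\le1)\le\frac14$, and let $t=\lfloor\tent/4\rfloor$. With probability bounded away from zero, at least $j$ of $p_1,\dots,p_t$ exceed $\delta$. Since $2\log(\delta n)\ge L$ for large $n$, on this event $\Prob(S_t<L\mid\bX)\le\frac14$. By (i) and \eqref{eq:crude}, the variance of $\dtv(t)$ again does not vanish.\qed

\section{Cutoff}\label{sec:cutoff}

We now prove Theorem \ref{th:cutoff}.

\subsection{The condition is sufficient}
By passing to subsequences, we may assume that $\gamma\to0$ or $\bar p\to1$. If $\gamma\to0$, then $\tent\ge L/\mu\ge1/\gamma\to\infty$, and \eqref{eq:moments} gives
\begin{equation}\label{eq:LLN}
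S_{\lfloor\beta\tent\rfloor}/L\toP\beta,\qquad\beta>0 .
\end{equation}
Theorem \ref{th:walk} with $a=\sqrt L$ then yields $\tmix(\eps)\sim\tent$.

If $\bar p\to1$, then $\tent\to1$. On the event $x_0\in A_1$ we have $\dtv(1)=1-p_1$. Hence $\E[\dtv(1)]\le1-\E[p_1^2]\to0$, and $\tmix(\eps)=1$ for large $n$.

\subsection{The condition is necessary}
Suppose that $\gamma\ge c$ and $1-\bar p\ge c$ along a subsequence, for some $c>0$. We may assume that $\tent$ is either bounded or divergent along it.

If $\tent$ is bounded, so is $\tmix(1/2)$, by \eqref{eq:crude}. The event that $x_0$ is not updated gives $\E[\dtv(t)]\ge c^t/2$. So $\tmix(\eps)\ge2\,\tmix(1/2)$ for a small fixed $\eps$, and there is no cutoff.

Suppose that $\tent\to\infty$. Since $\xi\le L$,
\[
cL^2\le\tent\E[\xi^2]\le\tfrac12cL^2+L^2\,\tent\,\Prob(\xi>cL/2).
\]
Thus $\tent\Prob(\xi>cL/2)\ge c/2$. With probability bounded away from zero, at least $4/c$ of the first $\lfloor\tent/8\rfloor$ steps exceed $cL/2$. On that event $S_{\lfloor\tent/8\rfloor}\ge2L$. By Theorem \ref{th:walk} with $a=L/4$, there is $\eps\in(0,\frac12)$ such that $\tmix(1-\eps)\le\tent/8$ for large $n$. On the other hand, $\tmix(\eps)\ge\tent/4$ by \eqref{eq:crude}. So there is no cutoff.\qed

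\section{Cutoff window and profile}\label{sec:profile}

Throughout this section we assume \eqref{eq:setting}. Then $\bar p\to0$ and $b=w\,\E[\xi]\ll L$. By Theorem \ref{th:conc},
\begin{equation}\label{eq:tau}
\sup_t|\dtv(t)-\Prob(\tau>t)|\toP0 .
\end{equation}
The expression inside the limits in \eqref{eq:W} equals
\[
\Lambda(R)=\tent\,\E\big[1\wedge(\xi/(Rb))^2\big].
\]

\subsection{Fluctuations of the passage time}

\begin{lemma}\label{lem:passage}
For integers $t_n\ge0$, put $U_n=(\tau-t_n)/w$ and $Z_n=(S_{t_n}-L)/b$.
\begin{enumerate}
\item[(a)] If $(U_n)$ is tight, then $(Z_n)$ is tight.
\item[(b)] If $(Z_n)$ is tight, then \eqref{eq:W} holds and $U_n+Z_n\toP0$.
\item[(c)] If \eqref{eq:W} holds, then $(Z_n)$ is tight for $t_n=\min\{t:\Prob(\tau\le t)\ge\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of the three cases, \eqref{eq:LLN} forces $t_n\sim\tent$.

(a) Lemma \ref{lem:anti} shows that $w\to\infty$. Put $s=\lceil Rw\rceil$. If $|U_n|<R$, then $S_{t_n-s}<L\le S_{t_n+s}$, and so $|Z_n|\le(S_{t_n+s}-S_{t_n-s})/b$. The last variable has mean $2s/w\to2R$. Markov's inequality gives tightness.

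(b) Fix $\eps>0$. The characteristic functions of a tight sequence are equicontinuous. So there is $R$ such that $|\E e^{iu\xi/b}|^{2t_n}\ge e^{-\eps}$ for all $n$ and all $|u|\le1/R$. Keeping only the events $\xi_1=0$ and $\xi_2=0$, we get
\[
1-|\E e^{iu\xi/b}|^2=\E\Big[1-\cos\frac{u(\xi_1-\xi_2)}b\Big]\ge2(1-\bar p)\,\E\Big[1-\cos\frac{u\xi}b\Big].
\]
Hence $t_n\E[1-\cos(u\xi/b)]\le\eps$ for large $n$. Average over $u\in[0,1/R]$ and use $1\wedge y^2\le C(1-y^{-1}\sin y)$. This gives $\limsup_n\Lambda(R)\le C\eps$. Since $\Lambda$ is non-increasing in $R$, \eqref{eq:W} follows.

In particular, $\Lambda(1)\le R^2\Lambda(R)$ is bounded, where we take $R\ge1$. Put $\xi'=\xi\wedge b$. By the Cauchy--Schwarz inequality,
\[
\tent\E[\xi-\xi']\le\big(\tent\E[\xi^2]\cdot\tent\Prob(\xi>b)\big)^{1/2}\le L\sqrt{\gamma\Lambda(1)}\ll L .
\]
Thus $\E[\xi']\sim\E[\xi]=b/w$. Also $\E[(\xi')^2]=b^2\Lambda(1)/\tent$, so $w^2\gtrsim\tent\to\infty$.

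Let $s\sim\beta w$ with $\beta>0$. The probability that one of $s$ given steps exceeds $b$ is at most $s\Lambda(1)/\tent\to0$. The same quantity bounds the variance of a sum of $s$ independent copies of $\xi'/b$. Therefore $S_s/b\toP\beta$. By stationarity of the increments,
\[
\frac{S_{\lfloor t_n+\beta w\rfloor}-L}{b}-(Z_n+\beta)\toP0,\qquad\beta\in\R .
\]
The fraction is negative exactly when $U_n>\beta$. Letting $\beta$ range over a fine finite grid and using the tightness of $(Z_n)$, we obtain $U_n+Z_n\toP0$.

(c) For this choice of $t_n$ we have
\begin{equation}\label{eq:median}
\tfrac12-\bar p\le\Prob(S_{t_n}<L)\le\tfrac12 .
\end{equation}
Put $c_n=t_n\E[\xi\wedge Rb]$. Truncation at $Rb$ and Chebyshev's inequality give $\Prob(|S_{t_n}-c_n|>Rb)\le3\Lambda(R)$ for large $n$. When this bound is below $\frac14$, \eqref{eq:median} forces $|c_n-L|\le Rb$. Then $\Prob(|Z_n|>2R)\le3\Lambda(R)$, and tightness follows from \eqref{eq:W}.
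\end{proof}

\subsection{Proof of Theorem \ref{th:window}}
By \eqref{eq:tau}, both $\Prob(\tau>\tmix(\eps))$ and $\Prob(\tau<\tmix(1-\eps))$ are at most $\eps+o(1)$. If the window bound holds for every $\eps$, then $(U_n)$ is tight for $t_n=\tmix(1/2)$. Parts (a) and (b) of Lemma \ref{lem:passage} give \eqref{eq:W}.

Conversely, assume \eqref{eq:W}. By parts (c) and (b), $(U_n)$ is tight for some $t_n$. Choose $R$ with $\Prob(|U_n|>R)<\eps/2$ for all $n$. By \eqref{eq:tau}, for large $n$ both $\tmix(\eps)$ and $\tmix(1-\eps)$ lie in $[t_n-Rw,t_n+Rw]$.\qed

\subsection{Proof of Theorem \ref{th:profile}}
We use two classical facts \cite[\S\S24--26]{GK}. Let $\zeta_n\toP0$, and let $\Sigma_n$ be a sum of $t_n\to\infty$ independent copies of $\zeta_n$.
\begin{itemize}
\item[(A)] Any limit in law of $\Sigma_n-c_n$, with $c_n$ constants, is infinitely divisible. Its L\'evy measure is the vague limit of $t_n\Prob(\zeta_n\in\cdot)$ on $\R\setminus\{0\}$.
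\item[(B)] $\Sigma_n-c_n$ converges to a standard Gaussian for some constants $c_n$ if and only if $t_n\Prob(|\zeta_n|>\eps)\to0$ for all $\eps>0$ and $t_n\var(\zeta_n\IND\{|\zeta_n|\le1\})\to1$.
\end{itemize}
They apply to $\zeta_n=\xi/b$, because $\Prob(\xi\ne0)=\bar p\to0$.

\smallskip\noindent\emph{Part (i).}
By \eqref{eq:tau}, having profile $\Xi$ is equivalent to $U_n\Rightarrow-\Xi$. By parts (a) and (b) of Lemma \ref{lem:passage}, this is equivalent to $Z_n\Rightarrow\Xi$.

\smallskip\noindent\emph{Part (ii).}
The first assertion follows from (i) and (A), since $\xi\ge0$. For the converse, first take
\begin{equation}\label{eq:simple}
\Xi=c+\sum_{j=1}^Ny_jP_j ,
\end{equation}
with $c\in\R$, distinct $y_j>0$, and independent $P_j\sim\Poi(\lambda_j)$. Set
\[
b=L^{3/4},\qquad t_*=\frac{nL}{2\log2},\qquad k_j=\lceil e^{by_j}\rceil,\qquad\Prob(X=k_j)=\frac{\lambda_jn}{k_jt_*},
\]
and let $X=2$ otherwise. This defines a law for large $n$, with $\Prob(X\ne2)\ll1/L$ and $\Prob(\xi=\log k_j)=\lambda_j/t_*$. Thus $t_*\E[\xi]=L+O(b)$ and $t_*\E[\xi^2]=O(b^2)$. So $\tent\sim t_*$, and \eqref{eq:setting} holds with $w=b\,\tent/L$.

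Take $t_n=\lfloor t_*(1+cb/L)\rfloor$. The steps equal to $\log2$ contribute to $S_{t_n}$ a variable with mean $L+cb+o(1)$ and variance $O(L)\ll b^2$. The numbers of steps equal to $\log k_1,\dots,\log k_N$ converge jointly in law to $(P_1,\dots,P_N)$. Hence $Z_n\Rightarrow\Xi$.

Every infinitely divisible law with L\'evy measure on $(0,\infty)$ is a weak limit of laws $\Xi_i$ of the form \eqref{eq:simple}. Indeed, one can discretize the L\'evy measure, and approximate a Gaussian part of variance $s^2$ by $y\Poi(s^2/y^2)-s^2/y$ with $y\downarrow0$. Now use the construction for $\Xi_{i(n)}$, with $i(n)\to\infty$ slowly. If the growth is slow enough, then $\gamma$, $w/\tent$ and the L\'evy distance between $Z_n$ and $\Xi_{i(n)}$ all tend to zero. Part (i) concludes the argument.

\smallskip\noindent\emph{Part (iii).}
A variable that is nonzero with probability at most $\bar p$ has variance at least $1-\bar p$ times its second moment. So for $t_n\sim\tent$ the stated conditions are those of (B), and by (i) they are necessary. If they hold, take $t_n$ as in Lemma \ref{lem:passage}(c). Then $(S_{t_n}-c_n)/b$ is asymptotically standard Gaussian for some constants $c_n$. By \eqref{eq:median}, $(c_n-L)/b\to0$, and (i) applies.\qed

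\section{Deterministic block size}\label{sec:det}

In this section we prove Theorem \ref{th:critical}. Its hypotheses imply $k\to\infty$ and $p=k/n\to0$. By the strong Markov property and symmetry, we may restart the process at $\tau_{\rm start}$, from the uniform distribution on $k$ given sites.

Apply Theorem \ref{th:kinetic} to this initial condition, with $K=k\wedge n^{1/4}\to\infty$. There are no heavy piles. Thus $m_t=0$, the measures $\nu_t$ are deterministic with mean $1$, and $\nu_0=(1-p)\delta_0+p\,\delta_{1/p}$. It suffices to show that $D_{\lfloor\beta/p\rfloor}\to F_{r,c}(\beta)$.

Let $\bar H_s$ be the average of $k$ independent samples from $\nu_s$. Iterating \eqref{eq:kinetic} gives
\begin{equation}\label{eq:duhamel}
D_t=(1-p)^{t+1}+\sum_{s=0}^{t-1}p\,(1-p)^{t-1-s}\,\E\big[(1-\bar H_s)_+\big].
\end{equation}
To find the limit law of $\bar H_s$, define for $\lambda>0$
\[
g_s(\lambda)=\frac1\lambda\int(1-e^{-\lambda h})\,\nu_s(\dd h)\in[0,1].
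\]
Then $\E[e^{-\lambda\bar H_s}]=(1-y)^k$, where $y=\frac\lambda k\,g_s(\lambda/k)\in[0,1]$. Since $|1-(1-y)^k-ky|\le(ky)^2/2\le\lambda^2/2$, the kinetic equation gives
\[
\big|g_{s+1}(\lambda)-(1-p)\,g_s(\lambda)-p\,g_s(\lambda/k)\big|\le p\lambda/2 .
\]
By induction, $|g_s(\lambda)-\E g_0(\lambda k^{-T_s})|\le sp\lambda/2$, where $T_s\sim\Bin(s,p)$. Moreover, $g_0(\lambda)=\chi(\lambda n/k)$ with $\chi(z)=(1-e^{-z})/z$. We extend $\chi$ by $\chi(0)=1$ and $\chi(\infty)=0$.

Fix $u>0$ and take $s=\lfloor u/p\rfloor$. Then $T_s\Rightarrow\Poi(u)$, and
\[
\big|g_s(\lambda/k)-\E\,\chi(\lambda nk^{-T_s-2})\big|\le\frac{u\lambda}{2k}\to0 .
\]
The ratio $nk^{-j-2}$ tends to $\infty$ for $j<r-2$, to $1/c$ for $j=r-2$, and to $0$ for $j>r-2$. Therefore
\[
\E[e^{-\lambda\bar H_s}]\longrightarrow\exp\Big(-\lambda\,\chi(\lambda/c)\,q_{r-2}(u)-\lambda\sum_{j\ge r-1}q_j(u)\Big).
\]
For $0<c<\infty$ we have $\lambda\chi(\lambda/c)=c(1-e^{-\lambda/c})$. With the stated conventions for $c\in\{0,\infty\}$, we conclude that
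\[
\bar H_{\lfloor u/p\rfloor}\Rightarrow\frac{\Poi(c\,q_{r-2}(u))}c+\sum_{j\ge r-1}q_j(u).
\]
Write the sum in \eqref{eq:duhamel} as an integral over $u$, with $s=\lfloor u/p\rfloor$. Bounded convergence then gives $D_{\lfloor\beta/p\rfloor}\to F_{r,c}(\beta)$.\qed

\section{Two examples beyond the Gaussian regime}\label{sec:examples}

For a parameter $\alpha\ge0$, consider the block size distribution
\[
\Prob(X=k)=\frac{c_n}{k^2(\log k)^{1+\alpha}},\qquad2\le k\le n .
\]
The normalizing constant $c_n$ converges to some $c_\infty\in(0,\infty)$.

\subsection{Cutoff with a stable profile}
Let $1<\alpha<2$. Then $Y$ is distributed as a fixed variable $Y_\infty$ conditioned on $Y_\infty\le n$. The tail $\Prob(\log Y_\infty>y)$ is asymptotic to a positive multiple of $y^{-\alpha}$. Hence $\mu=\E[\log Y_\infty]+O(L^{1-\alpha})$, $\sigma^2\asymp L^{2-\alpha}$ and $\gamma\asymp L^{1-\alpha}\to0$.

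By time $\lfloor\tent\rfloor$, the number of nonzero steps is $L/\mu$, up to fluctuations of order $\sqrt L$. Removing the conditioning from $O(L)$ samples costs $O(L^{1-\alpha})$ in total variation. Both $\sqrt L$ and the centering error $O(L^{2-\alpha})$ are negligible compared with $b=L^{1/\alpha}$. By the stable limit theorem \cite[\S35]{GK}, $(S_{\lfloor\tent\rfloor}-L)/b$ converges to a centered $\alpha$-stable law without negative jumps.

Theorem \ref{th:profile} now gives a stable profile, in a window of order $n(\log n)^{1/\alpha}$. The bound on the window from \cite[Theorem 2.8]{CQS} has the larger order $n(\log n)^{(3-\alpha)/2}$.

\subsection{Concentration without cutoff}
Let $\alpha=0$. Then $\tent\sim n/c_\infty$, $\mu\sim L/\log L$ and $\E[X^2]\asymp n/L$, so \eqref{eq:conc-cond} holds and the distance concentrates. However, $\gamma\to\frac12$ and $\bar p\to0$, so there is no cutoff. For $\lambda>0$,
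\[
\tent\,\E\big[1-e^{-\lambda\xi/L}\big]\longrightarrow\int_0^1\frac{1-e^{-\lambda y}}y\,\dd y .
\]
Thus $S_{\lfloor\beta\tent\rfloor}/L$ converges in law to the Dickman subordinator at time $\beta$. By \cite[Theorem 1.1]{CSZ}, this limit has a density, equal to $\beta y^{\beta-1}e^{-\gamma_{\rm E}\beta}/\Gamma(1+\beta)$ on $(0,1]$, where $\gamma_{\rm E}$ is Euler's constant. Theorem \ref{th:conc} yields
\[
\dtv(\lfloor\beta\tent\rfloor)\toP\frac{e^{-\gamma_{\rm E}\beta}}{\Gamma(1+\beta)},\qquad\beta>0 .
\]

\appendix
\section{Elementary estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:sampling}}
Part (b) is a weak form of \cite[Proposition 2.1]{CQS}, and bounds of the type (c) go back to Bobkov \cite{Bob}. We include short proofs.

For (a) and (b) we may assume that $\bar f=0$. Then
\[
\E|f(A)|^2=\Big(\frac kn-\frac{k(k-1)}{n(n-1)}\Big)Q(f)\le p\,Q(f),
\]
which is (a). Next, $Q(\Psi_Af)=Q(f)-\sum_{x\in A}|f(x)|^2+|f(A)|^2/k$. Its mean is at most $(1-p+p/k)\,Q(f)$, which gives (b).

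For (c), let $x_1,\dots,x_n$ be a uniform ordering of $V$. Put $f_i=f(x_i)$ and $E_j=\E[f_1\cdots f_j]$. Writing $\bar f=\frac1n\sum_if_i$ and using exchangeability, we get for $1\le j<n$
\[
\bar fE_j-E_{j+1}=\frac jn\,\E\big[(f_1^2-f_1f_{j+1})f_2\cdots f_j\big]=\frac j{2n}\,\E\big[(f_1-f_{j+1})^2f_2\cdots f_j\big].
\]
We have $\E|f_1-f_2|^2=2Q(f)/(n-1)$ and $|f|\le1$. Telescoping gives
\[
|E_k-\bar f^{\,k}|\le\frac{k(k-1)}{2n(n-1)}\,Q(f)\le\tfrac12p^2Q(f).
\]

For (d), reveal the points of $B$ one at a time. If $j$ of the first $i$ points belong to $A$, the next one does so with probability $(k-j)/(n-i)$. This differs from $p$ by $|ip-j|/(n-i)$, whose mean is at most $4ip/n$. Coupling the points successively and summing over $i<N$ proves the claim.\qed

\subsection{Proof of Lemma \ref{lem:monotone}}
We may assume that $0<\delta\le1$. Put $\eps=\delta^{2/3}$. The level sets of $\lfloor f/\eps\rfloor$ divide the time axis into at most $2/\eps$ intervals. On each interval, monotonicity bounds $|f-g|$ by $\eps$ plus the larger of its values at the two endpoints. At the endpoint $\infty$ we take limits, and the hypothesis persists there by bounded convergence. There are at most $4/\eps$ endpoints, so the maximum over them has mean at most $\delta\sqrt{4/\eps}=2\delta^{2/3}$.\qed

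\end{document}
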